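\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ang}{Ang}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stick-breaking, clumping, and the spectrum]{Stick-breaking products, clumping, and the spectrum of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a subset $S$ of the unit disc is the set of limiting averages of completely multiplicative functions whose values at primes lie in $S$. Granville and Soundararajan conjectured in 2001 that $S$ and its spectrum have the same angle at the point $1$. We write points of the spectrum as expected products over the pieces of a broken stick, and study the products of nearly full modulus. We show that the conjecture fails at every angle $\theta\in(0,\pi/2)$. As $\theta\to\pi/2$, the largest possible angle of the spectrum is $\pi/2-(\sqrt{4\log2-2}+o(1))(\pi/2-\theta)$. In contrast, we prove their second conjecture, on the maximal projection of the spectrum, for all angles sufficiently close to $\pi/2$. We also find the asymptotic area missed by the spectrum of the $k$th roots of unity.
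\end{abstract}

\subjclass[2020]{11N37, 11N64, 60G57}
\keywords{GEM, stick breaking, clumping, multiplicative function, spectrum}
\maketitle

\section{Introduction and summary}

This article uses stick-breaking sequences to study the possible averages of a multiplicative function. Our main result disproves the angle conjecture of Granville and Soundararajan \cite{GS} at every nontrivial angle. We begin with the number-theoretic background, then describe the stick-breaking picture and summarize what it gives.

\subsection{The spectrum of a set}
Let $\U$ be the closed unit disc, and let $S\subset\U$ be closed, with $1\in S$. The \emph{spectrum} $\Gamma(S)$ consists of all limits
$$\lim_{N\to\infty}\frac1N\sum_{n\le N}f_N(n),$$
where each $f_N$ is completely multiplicative and $f_N(p)\in S$ for every prime $p$. It was introduced in \cite{GS}, following work of Wirsing \cite{Wirsing} and Hal\'asz \cite{Halasz}. Theorem 1 of \cite{GS}, conjectured by Hall and Montgomery, states that
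\begin{equation}\label{HM}
\Gamma([-1,1])=[\delta_1,1],\qquad \delta_1=-0.656999\ldots.
\end{equation}

Much less is known for complex sets. The \emph{angle} of $A\subset\U$ is
$$\Ang(A)=\sup\{|\arg(1-z)|:z\in A,\ z\ne1\}\in[0,\pi/2].$$
Two conjectures on the shape of the spectrum were made in \cite{GS}.

\medskip\noindent
{\bf Conjecture 1.} {\it $\Ang(\Gamma(S))=\Ang(S)$.}

\medskip\noindent
{\bf Conjecture 2.} {\it If $S$ lies on the unit circle and $\Ang(S)=\theta$, then}
\begin{equation}\label{proj}
\max_{1\ne\zeta\in S}\ \max_{z\in\Gamma(S)}\re(\bar\zeta z)=1-(1+\delta_1)\cos^2\theta.
\end{equation}

Conjecture 1 is trivial at the angles $0$ and $\pi/2$. It is shown in \cite{GS} to hold for the sets of $k$th roots of unity, and its analogues for Euler products and logarithmic averages are proved there. In general, by \cite[Theorem 6]{GS}, the two angles agree up to a constant factor, and
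\begin{equation}\label{oldangle}
\tfrac12\cos\theta\ \le\ \pi/2-\Ang(\Gamma(S))\ \le\ \pi/2-\theta,\qquad\theta=\Ang(S).
\end{equation}
For Conjecture 2, the inequality `$\ge$' is proved in \cite{GS}. The inequality `$\le$' is proved for $\{\pm1\}$ and $\{\pm1,\pm i\}$, and for general $S$ with $56/411=0.136\ldots$ in place of $1+\delta_1=0.343\ldots$ \cite[Theorem 7]{GS}. We are not aware of later progress on either conjecture.

\subsection{Stick-breaking and clumping}
The logarithms of the prime factors of a random integer, normalized and listed in size-biased order, converge to a GEM$(1)$ sequence $\langle P_j:j\ge1\rangle$ \cite{Billingsley}, \cite{DG}. Accordingly, points of the spectrum take the form
$$\E\prod_{j\ge1}\chi(P_j),$$
where $\chi(t)$ plays the part of the average of $f(p)$ over primes $p$ near $N^t$.

Dietz, Lippitt and Sethuraman \cite{DLS} analyze stick-breaking measures by clumping consecutive pieces up to random times. Their measure is unchanged by clumping, and the stick left after a clump is a fresh copy of the whole. We use a clump of this kind in the proof of Lemma \ref{clump}. A product is unchanged by clumping when $\chi(s)\chi(t)=\chi(s+t)$, as for $\chi(t)=e^{iat}$, and then it is not random at all. We show conversely that an expected product of modulus near $1$ must come from a function close to some $e^{iat}$ (Theorem \ref{rigid}).

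\subsection{The shape of the spectrum}
A set of angle $\theta<\pi/2$ omits an arc of the unit circle on each side of $1$. Conjecture 1 says that the spectrum never crosses the chords of these arcs. However, one can round $e^{iat}$ into the set, with $a$ slightly below $2\pi$, and so approach $1$ after almost a full turn. The rounding costs too little to keep the average behind the chord (Theorem \ref{false}). The converse just mentioned shows that this construction is asymptotically optimal (Theorem \ref{sharp}). It also yields Conjecture 2 for angles near $\pi/2$ (Theorem \ref{projection}), and the asymptotic shape of the spectrum of the roots of unity (Theorem \ref{roots}).

\medskip
{\it Organization of the paper.} Section \ref{results} contains the definitions, the five theorems, and remarks on them. The theorems are proved in the same order in Section \ref{proofs}.

\section{Statement of results}\label{results}

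For $0<\theta<\pi/2$, we always write $\alpha=\pi-2\theta$ and $\omega=e^{i\alpha}$, and set
$$S^\theta=\{1\}\cup\{e^{ix}:\alpha\le x\le2\pi-\alpha\}.$$
The convex hull of $S^\theta$ is
\begin{equation}\label{H}
H^\theta=\big\{z\in\U:\re(ze^{\pm i\alpha/2})\le\cos(\alpha/2)\text{ for both signs}\big\},
\end{equation}
which is the largest subset of $\U$ of angle $\theta$. Let $\lambda(dt)=dt/t$. We will need the two constants
$$V=\int_0^1\min(t,1-t)^2\,\lambda(dt)=\log2-\frac12=0.1931\ldots,\qquad\delta_0=\frac{1+\delta_1}2=0.1715\ldots.$$

\subsection{Stick-breaking products}
Let $\{X_j\}_{j\ge1}$ be independent and uniform on $(0,1)$. The GEM$(1)$ sequence is $P_j=X_j\prod_{i<j}(1-X_i)$.

\begin{defi}[Stick-breaking product]
A \emph{profile} is a measurable function $\chi:(0,\infty)\to\U$ equal to $1$ on some interval $(0,t_0)$. For $u>0$, set
$$\sigma(u)=\sigma_\chi(u)=\E\prod_{j\ge1}\chi(uP_j).$$
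We call the numbers $uP_j$ the pieces of a stick of length $u$.
\end{defi}

Conditioning on $X_1$ gives $u\sigma(u)=\int_0^u\chi(t)\sigma(u-t)\,dt$, with $\sigma=1$ on $(0,t_0]$. After rescaling $t_0$ to $1$, this is equation (1.5) of \cite{GS}, which has a unique solution. Thus the set called $\Lambda(S)$ in \cite{GS} is the set of values $\sigma_\chi(u)$ over profiles with values in the convex hull of $S$. By scaling, one may take $u=1$.

We quote from \cite[Theorem $3'$, Corollary 3(i)]{GS} the following facts. One always has $\Lambda(S)\subset\Gamma(S)$. If the convex hull of $S$ contains a real point other than $1$, then $\Gamma(S)=\Lambda(S)$, and this set is starlike about $0$. In particular, $\Gamma(S^\theta)=\Gamma(H^\theta)$, and this set contains the spectrum of every set of angle $\theta$.

For a profile $\chi$ and real $a$, define
$$D(a)=\int_0^1\big(1-\re(\chi(t)e^{-iat})\big)\,\lambda(dt),\qquad D_*=\min_aD(a).$$
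The minimum exists: since $\chi=1$ near $0$, we have $D(a)\to\infty$ as $|a|\to\infty$.

\begin{theorem}[Products of nearly full modulus]\label{rigid}
There are absolute constants $c,C>0$ such that the following hold for every profile.
\begin{itemize}
\item[(1)] $1-|\sigma(1)|\ge c\min(D_*,1)$.
\item[(2)] If $D(a)=D_*\le1$ and $0<\epsilon<1$, then
$$1-|\sigma(1)|\ge\int_0^\epsilon\big(1-\re(\chi(t)e^{-iat})\big)\,\lambda(dt)-C\big(\sqrt\epsilon+\sqrt{D_*}\big)D_*.$$
\end{itemize}
\end{theorem}

\subsection{The angle of the spectrum}

\begin{theorem}[Conjecture 1 fails at every angle]\label{false}
For every $0<\theta<\pi/2$, there is a finite subset $S$ of the unit circle, containing $1$, such that
$$\Ang(\Gamma(S))>\Ang(S)=\theta.$$
When $\theta\le\pi/6$, one may take $S=\{1,-1,\omega,\bar\omega\}$.
\end{theorem}

The next result shows that the true extremal behavior lies strictly between the two bounds in \eqref{oldangle}.

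\begin{theorem}[Sharp angle]\label{sharp}
We have
$$\lim_{\theta\uparrow\pi/2}\frac{\pi/2-\Ang(\Gamma(H^\theta))}{\pi/2-\theta}=\sqrt{4\log2-2}=0.8789\ldots.$$
\end{theorem}

\subsection{Projections and roots of unity}

\begin{theorem}[Conjecture 2 at large angles]\label{projection}
There is $\theta_0<\pi/2$ such that \eqref{proj} holds for every closed subset $S$ of the unit circle with $1\in S$ and $\theta_0\le\Ang(S)<\pi/2$.
\end{theorem}

This covers the set $S_k$ of $k$th roots of unity for all large $k$. For these sets, \cite[Section 1]{GS} places the area of $\U\setminus\Gamma(S_k)$ between $(2\pi^3/3+o(1))/k^2$ and $(2\pi^3+o(1))/k$. Neither order is the right one.

\begin{theorem}[Roots of unity]\label{roots}
As $k\to\infty$,
$$\pi-{\rm Area}(\Gamma(S_k))\sim\frac{\pi^3}3\,\frac{\log k}{k^2}.$$
\end{theorem}

\subsubsection{Remarks}\

{\bf 1.} Theorem \ref{false} settles Conjecture 1. Conjecture 2 is settled here only for $\theta\ge\theta_0$, and our proof does not give a numerical value for $\theta_0$.

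{\bf 2.} The different fates of the two conjectures come from the inequalities $\delta_0<V<1/4$. For small $\alpha$, a long turn around the circle loses about $V\alpha^2/2$ in modulus. Conjecture 1 needs a loss of at least about $\frac14\alpha^2/2$, while Conjecture 2 needs only $\delta_0\alpha^2/2$.

{\bf 3.} Several ingredients have a history. Comparison with $e^{iat}$ is Hal\'asz's comparison with $n^{it}$ \cite{Halasz}. Functions obtained by rounding $p^{it}$ into a set are familiar from work on the sharpness of his theorem, where the averages are small; see \cite{Hall}, \cite{GS2}. Part (1) of Theorem \ref{rigid} is a multiplicative counterpart of Ruzsa's lower bound for the variance of an additive function \cite{Ruzsa}. The operator in Lemma \ref{operator} comes from work of Kubilius and of Hildebrand on the Tur\'an--Kubilius inequality; see \cite{Hildebrand}. The inequality in Lemma \ref{clump} is also a known consequence of the integral equation, and the expansion in Lemma \ref{expansion} is a decomposition in the manner of Hoeffding \cite{Hoeffding}.

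\section{Proofs}\label{proofs}

We first record two properties of the broken stick. The GEM law is invariant under size-biased permutation \cite{Pitman}, so $P_1$ may be regarded as a size-biased pick from the pieces. Hence, for a nonnegative function $F$ of one piece and of the unordered collection of the others,
\begin{equation}\label{palm}
\E\sum_jF\big(uP_j,\{uP_i\}_{i\ne j}\big)=\int_0^u\E F\big(t,\{(u-t)P_i\}_{i\ge1}\big)\,\lambda(dt).
\end{equation}
By iteration, ordered $k$-tuples of distinct pieces have intensity $\one(t_1+\cdots+t_k\le u)\,d\lambda^k$. Expanding the product, we obtain
\begin{equation}\label{series}
\sigma_\chi(u)=\sum_{k\ge0}\frac1{k!}\int_{t_1+\cdots+t_k\le u}\prod_{i=1}^k(\chi(t_i)-1)\,d\lambda^k.
\end{equation}
The definition of $\sigma_\chi(u)$ and this formula remain valid whenever $|\chi|\le1$ and $\chi-1$ is $\lambda$-integrable on $(0,u)$. This includes $\eta(t)=\chi(t)e^{-iat}$ for a profile $\chi$. Since the pieces add up to $u$,
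\begin{equation}\label{twist}
\sigma_\chi(u)=e^{iau}\sigma_\eta(u).
\end{equation}

\begin{lemma}[Clumping]\label{clump}
For $0<v\le u$, we have $|\sigma(u)|\le v^{-1}\int_0^v|\sigma(r)|\,dr$.
\end{lemma}

\begin{proof}
Let $R_j=u\prod_{i\le j}(1-X_i)$, and clump the pieces up to the stopping time $N=\min\{j:R_j<v\}$. Given the past, $R_j$ is uniform on $(0,R_{j-1})$. Hence $R_N$ is uniform on $(0,v)$. The fractions after $N$ are independent of $(N,X_1,\ldots,X_N)$, and break the remaining length $R_N$ in the same way. Therefore
$$\sigma(u)=\E\Big[\sigma(R_N)\prod_{j\le N}\chi(uP_j)\Big],$$
and the clump contributes a factor of modulus at most $1$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}: Products of nearly full modulus}

Norms and inner products refer to $L^2((0,1),\lambda)$. Let $K\psi(t)=\int_{1-t}^1\psi\,d\lambda$ be the operator with kernel $\one(s+t>1)$.

\begin{lemma}\label{operator}
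The operator $K$ is self-adjoint, has norm $1$, and fixes the function $t$. If $\psi$ is real and $\int_0^1\psi\,dt=0$, then $\langle K\psi,\psi\rangle\le\|\psi\|^2/3$. On functions supported in $(0,\epsilon)$, its norm is $O(\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of the last restriction is $\int_0^\epsilon-\log(1-t)\,\lambda(dt)\le\pi^2\epsilon/6$. Taking $\epsilon=1$, we see that $K$ is compact, and its kernel is symmetric. Polynomials vanishing at $0$ are dense, and $Kt^j=(1-(1-t)^j)/j$. So $K$ is triangular on them, and its eigenvalues are $(-1)^{j+1}/j$ for $j\ge1$. The eigenvalue $1$ belongs to $t$, and $\langle\psi,t\rangle=\int_0^1\psi\,dt$.
\end{proof}

\begin{lemma}\label{expansion}
Let $\eta:(0,1)\to\U$ with $\eta-1\in L^1(\lambda)$. Put $\psi=\im\eta$ and $D=\int_0^1(1-\re\eta)\,d\lambda$. If $D\le1$, then
\begin{equation}\label{modulus}
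1-|\sigma_\eta(1)|=D-\tfrac12\langle K\psi,\psi\rangle+O(D^{3/2}).
\end{equation}
If $D$ is small enough, then $\sigma_\eta(1)\neq0$ and, modulo $2\pi$,
\begin{equation}\label{phase}
\arg\sigma_\eta(1)=\int_0^1\psi\,d\lambda+O(D).
\end{equation}
All constants are absolute.
\end{lemma}

\begin{proof}
Let $\phi=\eta-1$. As $|1-z|^2\le2(1-\re z)$ on $\U$, we have $\|\phi\|^2\le2D$. On $(0,1)^j$, define
$$h_j(t_1,\ldots,t_j)=\sum_{I\subset\{1,\ldots,j\}}(-1)^{j-|I|}\,\one\Big(\sum_{i\in I}t_i\le1\Big).$$
Then $h_0=1$, $h_1=0$, $h_2=-\one(t_1+t_2>1)$ and $|h_j|\le2^j$. By inclusion-exclusion, $\one(t_1+\cdots+t_k\le1)=\sum_{J\subset\{1,\ldots,k\}}h_{|J|}(t_J)$. Inserting this in \eqref{series} and rearranging an absolutely convergent sum gives
\begin{equation}\label{hoeff}
\sigma_\eta(1)=\exp\Big(\int_0^1\phi\,d\lambda\Big)\sum_{j\ge0}\frac1{j!}\int h_j\,\phi^{\otimes j}\,d\lambda^j.
\end{equation}

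We bound the measure of the support of $h_j$ for $j\ge3$. Suppose that $t_j=r\le1/2$ is the smallest coordinate. Pairing $I$ with $I\cup\{j\}$, we see that $h_j\ne0$ forces $1-r<\sum_{i\in I}t_i\le1$ for some $I\subset\{1,\ldots,j-1\}$. Some coordinate indexed by $I$ then exceeds $1/(2j)$. Given the others, it lies in a set of $\lambda$-measure at most $2jr$. The remaining $j-2$ coordinates lie in $[r,1)$. Allowing also for the cube $(1/2,1)^j$, we get
$$\lambda^j(h_j\ne0)\le1+j^22^j\int_0^12jr\,\log^{j-2}(1/r)\,\lambda(dr)\le C^jj!.$$
By the Cauchy--Schwarz inequality, the terms with $j\ge3$ in \eqref{hoeff} add up to at most $\sum_{j\ge3}(8CD)^{j/2}/\sqrt{j!}=O(D^{3/2})$ in modulus.

Finally, write $\phi=-\rho+i\psi$, where $\rho\ge0$ and $\int\rho\,d\lambda=D$. The term $j=2$ is
$$\tfrac12\langle K\psi,\psi\rangle-\tfrac12\langle K\rho,\rho\rangle+i\langle K\rho,\psi\rangle.$$
Here $0\le\langle K\rho,\rho\rangle\le D^2$, and the other two inner products are $O(D)$. Both claims follow.
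\end{proof}

\subsubsection{Proof of Part (1)}
Let $D_*(v)$ be defined as $D_*$, but with the integral taken over $(0,v)$. It vanishes for small $v$, and
$$0\le D_*(v')-D_*(v)\le2\log(v'/v)\quad\text{for }v\le v'.$$
Take a minimizing $a$, and let $\eta=\chi e^{-iat}$ and $\psi=\im\eta$. The vanishing of the derivative in $a$ says that $\int_0^v\psi\,dt=0$. Rescale $v$ to $1$, and use \eqref{twist}, \eqref{modulus}, Lemma \ref{operator} and $\|\psi\|^2\le2D_*(v)$. We find an absolute $c_0\in(0,1)$ such that
$$1-|\sigma(v)|\ge\tfrac23D_*(v)-O\big(D_*(v)^{3/2}\big)\ge\tfrac12D_*(v)\quad\text{whenever }D_*(v)\le c_0.$$
This proves the claim if $D_*\le c_0$.

Otherwise, choose $v<1$ with $D_*(v)=c_0$. For $ve^{-c_0/4}\le r\le v$, we have $c_0/2\le D_*(r)\le c_0$, and so $1-|\sigma(r)|\ge c_0/4$. Clumping down to the length $v$, Lemma \ref{clump} gives $1-|\sigma(1)|\ge(c_0/4)(1-e^{-c_0/4})$. \qed

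\subsubsection{Proof of Part (2)}
Let $\eta=\chi e^{-iat}$ and $\psi=\im\eta$, and split $\psi$ at $\epsilon$. By Lemma \ref{operator},
$$\tfrac12\langle K\psi,\psi\rangle\le\tfrac12\int_\epsilon^1\psi^2\,d\lambda+O(\sqrt\epsilon\,D_*)\le\int_\epsilon^1(1-\re\eta)\,d\lambda+O(\sqrt\epsilon\,D_*).$$
Now apply \eqref{twist} and \eqref{modulus}. \qed

\subsection{Proof of Theorem \ref{false}: Conjecture 1 fails at every angle}
We will find a profile with values in $S^\theta$, and a length $u$, such that
\begin{equation}\label{goal}
\re\big(\sigma(u)e^{i\alpha/2}\big)>\cos(\alpha/2).
\end{equation}
This suffices. Only boundedly many factors of the product differ from $1$, so \eqref{goal} persists when the values of $\chi$ other than $1$ are rounded to a fine finite subset of $S^\theta$. Let $S$ consist of this subset together with $1$ and $\omega$. Then $\Ang(S)=\theta$, while by \eqref{H} the set $\Gamma(S)\supset\Lambda(S)$ has a point outside $H^\theta$.

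\subsubsection{The case $\theta\ge\pi/6$}\label{wide}
Let $b=2\pi/\alpha-1\ge2$. Define
$$\tilde g(t)=\begin{cases}0&\text{if }t<1/2\\ \max(1,t)&\text{if }t\ge1/2,\end{cases}\qquad g=\min(\tilde g,b),\qquad\chi=e^{i\alpha g}.$$
Then $\chi$ takes values in $S^\theta$. Let $u=b+w$ with $0<w<1$, and set $Y=\sum_jg(uP_j)$ and $\tilde Y=\sum_j\tilde g(uP_j)$.

The function $\tilde g(t)-t$ is supported in $(0,1)$, and $u\ge2$. So the constraint $t_1+t_2\le u$ plays no part in the second moment of $\tilde Y-u$, and the intensities after \eqref{palm} give
\begin{equation}\label{moments}
\E\tilde Y=u+\log2-1,\qquad{\rm Var}\,\tilde Y=V.
\end{equation}

Take $w=0.8$, and put $Z=Y-b-\frac12$ and $\tilde Z=\tilde Y-b-\frac12$. The left side of \eqref{goal} equals $\E\cos(\alpha Z)$. The function $F(y)=\cos\sqrt{\min(y,\pi^2)}$ is convex on $[0,\infty)$, is strictly decreasing on $[0,\pi^2]$, and satisfies $\cos x\ge F(x^2)$. By Jensen's inequality, it is enough to prove that $\E Z^2<1/4$.

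We have $Z=\tilde Z$ unless some piece has length $b+y$ with $0<y<0.8$, and there is at most one such piece. The others then form a clump of length $0.8-y<1$. By \eqref{palm}, this clump contributes to both sums a variable $R\in\{0,1\}$ with mean $\log^+(1.6-2y)$. On this event, $Z^2=\frac14$ and $\tilde Z^2=\frac14+y^2-y+2yR$. Hence
$$\E Z^2=V+(\log2-0.7)^2+\int_0^{0.8}\frac{y-y^2-2y\log^+(1.6-2y)}{b+y}\,dy.$$
The numerator is nonnegative, because $2\log(1.6-2y)\le2\log1.6-2.5y\le1-y$. So the integral is largest when $b=2$. We have
$$\int_0^{0.8}\frac{y-y^2}{2+y}\,dy=2.08-6\log1.4<0.0612$$
and, by concavity of the logarithm,
$$\int_0^{0.3}\frac{2y\log(1.6-2y)}{2+y}\,dy\ge\frac{\log1.6}{2.3}\int_0^{0.3}2y\Big(1-\frac y{0.3}\Big)dy>0.0061.$$
Since $V+(\log2-0.7)^2<0.1932$, we conclude that $\E Z^2<0.2483$.

\subsubsection{The case $\theta\le\pi/6$}
Take $u=5$. Let $\chi$ equal $1$ on $(0,1]$, and equal $\omega$, $-1$ and $\bar\omega$ on $A=(1,2]$, $B=(2,3]$ and $C=(3,\infty)$ respectively. Note that
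$$\omega-1=-2e^{-i\theta}\cos\theta\quad\text{and}\quad e^{i\alpha/2}=ie^{-i\theta}.$$

Sort the terms of \eqref{series} by the numbers $j,k,l$ of variables in $A,B,C$. For each type, let $I$ be the measure of the corresponding part of $\{\sum t_i\le5\}$ inside $A^j\times B^k\times C^l$, divided by $j!k!l!$. A nonempty type contributes
$$(-2\cos\theta)^{j+l}(-2)^k\sin\big((j-l+1)\theta\big)\,I$$
to $\re\big((\sigma(5)-1)e^{i\alpha/2}\big)$, and only types with $j+2k+3l<5$ occur. With $x=4\cos^2\theta\in[3,4)$, we obtain
\begin{align}\label{poly}
\frac{\re\big((\sigma(5)-1)e^{i\alpha/2}\big)}{\sin\theta}
={}&4I_{BB}-2I_B+x(2I_{AB}+I_{AC}-I_A)\\
&+x(x-1)(I_{AA}-2I_{AAB})\nonumber\\
&-x^2(x-2)I_{AAA}+x^2(x^2-3x+1)I_{AAAA}.\nonumber
\end{align}

Four of the coefficients are explicit:
\begin{gather*}
I_A=\log2\le0.69315,\qquad I_B=\log1.5\le0.40547,\\
I_{AA}=I_A^2/2\ge0.24022,\qquad I_{AB}=I_AI_B\ge0.28104.
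\end{gather*}
The others involve the simplices $T_n=\{y\in[0,1]^n:\sum y_i\le1\}$. The mean over $T_n$ of a product of $i$ distinct coordinates is $n!/(n+i)!$. Also, the mean of a reciprocal is at least the reciprocal of the mean. Therefore
\begin{align*}
I_{AC}&=\int_{T_2}\frac{dy}{(1+y_1)(3+y_2)}\ge\frac6{53}\ge0.11320,\\
I_{BB}&=\frac12\int_{T_2}\frac{dy}{(2+y_1)(2+y_2)}\ge\frac3{65}\ge0.04615,\\
I_{AAA}&=\frac16\Big(\log^32-\int_{T_3}\frac{dy}{\prod_i(2-y_i)}\Big)\le\frac16\Big(\log^32-\frac4{127}\Big)\le0.05026,\\
I_{AAAA}&=\frac1{24}\int_{T_4}\frac{dy}{\prod_i(1+y_i)}\ge\frac1{576\times2.02}\ge0.00085.
\end{align*}
Finally, $(1+y_1)(1+y_2)(2+y_3)\ge2+2y_1+2y_2+y_3$ on $T_3$, so that
$$I_{AAB}\le\frac12\int_0^1s\log\frac{3+s}{2+2s}\,ds=\frac{2+9\log3-17\log2}4\le0.02601.$$

Thus \eqref{poly} is at least
\begin{align*}
p(x)={}&-0.62634-0.01787x+0.1882\,x(x-1)\\
&-0.05026\,x^2(x-2)+0.00085\,x^2(x^2-3x+1).
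\end{align*}
Now $p(3)=0.00456$ and $p(4)=0.02026$, while $p''\le0.3764-0.7036+0.1037<0$ on $[3,4]$. So $p>0$ on $[3,4]$, which proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{sharp}: Sharp angle}

The next lemma will also be used for Theorem \ref{projection}. Given a profile with values in $H^\theta$, put
$$m=\frac{\im\chi}\alpha,\qquad q=\frac{2(1-\re\chi)}{\alpha^2},\qquad M(v)=\int_0^vm\,d\lambda,$$
$$M_\pm=\int_0^1m^\pm\,d\lambda,\qquad Q=\int_0^1q\,d\lambda,\qquad W=Q-\langle Km,m\rangle.$$
We have $q\ge m^2$ because $|\chi|\le1$, and $q\ge|m|$ because $1-\re\chi\ge\tan(\alpha/2)|\im\chi|$. In particular, $M_++M_-\le Q$.

\begin{lemma}\label{small}
One always has
\begin{equation}\label{signs}
W\ge\tfrac23\min(M_+,M_-).
\end{equation}
Consider also a sequence of such profiles with $\alpha\to0$ and $1-|\sigma(1)|\le V'\alpha^2/2$, where $V'<V$ is fixed. Then $Q=O(1)$ and, uniformly in $v\le1$,
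\begin{equation}\label{linear}
1-|\sigma(1)|=\tfrac12\alpha^2W+O(\alpha^3Q),\qquad\arg\sigma(v)=\alpha M(v)+O(\alpha^2Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma t$ be the orthogonal projection of $m$ on the function $t$. By Lemma \ref{operator}, $\|m\|^2-\langle Km,m\rangle\ge\frac23\|m-\gamma t\|^2$. Hence
$$W\ge\frac23\int_0^1\big(q-m^2+(m-\gamma t)^2\big)\,d\lambda.$$
The integrand is nonnegative, and is at least $q\ge|m|$ wherever $\gamma m\le0$. This gives \eqref{signs}.

For the second claim, Part (1) of Theorem \ref{rigid} gives $D_*=O(\alpha^2)$. Let $a$ be a minimizer, and suppose $|a|/\alpha\to\infty$ along a subsequence. For $z\in H^\theta$ and $|y|\le\alpha$,
$$1-\re(ze^{-iy})\ge1-\cos\min(|y|,\alpha-|y|).$$
So Part (2), with $\epsilon=\alpha/|a|$, yields $1-|\sigma(1)|\ge(V-o(1))\alpha^2/2$, contrary to assumption. Thus $a=O(\alpha)$.

The inequality $1-\re z\le2(1-\re(ze^{-iy}))+y^2$ holds on the unit circle, by the triangle inequality, and hence on $\U$. It gives $\alpha^2Q/2=D(0)\le2D_*+a^2/2=O(\alpha^2)$. Now \eqref{linear} is Lemma \ref{expansion}, applied to $\eta(t)=\chi(vt)$.
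\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{sharp}}
For $z\ne1$, the tangent of $\pi/2-|\arg(1-z)|$ is $(1-\re z)/|\im z|$. Since $\pi/2-\theta=\alpha/2$, we must show that the infimum of this ratio over $\Gamma(H^\theta)\setminus\{1\}$ is $(\sqrt V+o(1))\alpha$.

\vskip.1cm
{\it Step 1.} For the upper bound, take the profile of Subsection \ref{wide} with $w=2-\log2-\sqrt V\in(0,1)$. The variables $Y$ and $\tilde Y$ differ by at most $1$, and only on an event of probability $\log(u/b)\to0$. Let $Z=Y-b-1$. By \eqref{moments}, $\E Z\to-\sqrt V$ and $\E Z^2\to2V$. Since $\sigma(u)=\E e^{i\alpha Z}$ and $|\sin x-x|\le x^2$, we get
$$1-\re\sigma(u)\le(V+o(1))\alpha^2,\qquad|\im\sigma(u)|=(\sqrt V+o(1))\alpha.$$

\vskip.1cm
{\it Step 2.} For the lower bound, fix $\kappa<\sqrt V$. Suppose that, along a sequence $\alpha\to0$, there are points $z=\sigma(1)\ne1$ with $1-\re z\le\kappa\alpha|\im z|$. Then $1\le|z|\sqrt{1+\kappa^2\alpha^2}$, so $1-|z|\le\kappa^2\alpha^2/2$ and Lemma \ref{small} applies. Also $Q>0$, as $z\ne1$.

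After conjugating, assume that $M=M(1)=M_+-M_-\ge0$. By \eqref{linear},
$$1-\re z=\tfrac12\alpha^2(W+M^2)+O(\alpha^3Q),\qquad|\im z|\le\alpha M+O(\alpha^2Q).$$
As $2\kappa<0.88$, it follows that
\begin{equation}\label{contra}
W+M^2-0.88M\le O(\alpha Q).
\end{equation}
On the other hand,
$$W+M^2=Q+\iint_{s+t\le1}m(s)m(t)\,d\lambda^2\ge Q-2M_+M_-.$$
If $M_+\le0.92$, the left side of \eqref{contra} is therefore at least $Q-0.88M_+-0.96M_-\ge0.04Q$. If $M_+>0.92$, then by \eqref{signs} it is at least
$$\tfrac23(0.92-M)+M^2-0.88M\ge0.015.$$
Since $0<Q=O(1)$, both cases contradict \eqref{contra} for small $\alpha$. \qed

\subsection{Proof of Theorem \ref{projection}: Conjecture 2 at large angles}

The inequality `$\ge$' in \eqref{proj} is shown in \cite{GS}, directly after the statement of the conjecture. For the reverse inequality, note that $S\subset S^\theta$ and $(1+\delta_1)\cos^2\theta=\delta_0(1-\cos\alpha)$. Suppose then that, along a sequence $\alpha\to0$, there are profiles with values in $H^\theta$ and points $\zeta\in S^\theta\setminus\{1\}$ such that
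\begin{equation}\label{violate}
1-\re(\bar\zeta\sigma(1))<\delta_0(1-\cos\alpha).
\end{equation}
We reach a contradiction in five steps.

\vskip.1cm
{\it Step 1.} We pass to extremal pairs. For each $\alpha$, choose $t_*\in(0,\alpha)$ such that the profile equals $1$ on $(0,t_*)$. Among all pairs $(\chi,\zeta)$ with this property, take one which maximizes $\re(\bar\zeta\sigma(1))$. It exists because the $H^\theta$-valued functions form a weakly compact subset of $L^2(t_*,1)$, on which \eqref{series} is a finite sum of weakly continuous terms.

By \eqref{series}, the derivative of $\sigma_\chi(1)$ in the direction $\chi'-\chi$ is $\int_0^1(\chi'-\chi)(t)\,\sigma(1-t)\,\lambda(dt)$. As $H^\theta$ is convex, for almost every $t\in(t_*,1)$ the value $\chi(t)$ maximizes $\re(\bar\zeta z\sigma(1-t))$ over $z\in H^\theta$.

Since $\delta_0<V$, Lemma \ref{small} applies. Write $\arg\sigma(v)=\alpha\mu(v)$, where $\mu=M+O(\alpha)$ is uniformly bounded. After conjugating, write $\zeta=e^{i\alpha b}$ with $1\le b\le\pi/\alpha$. By \eqref{violate} and \eqref{linear}, $b$ is bounded and
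\begin{equation}\label{energy}
W+(b-M(1))^2\le\delta_0+o(1).
\end{equation}
As $W\ge0$, we have $|b-\mu(1)|\le0.42$ for small $\alpha$. Optimality of $\zeta$ then gives $b=\max(1,\mu(1))$. With $\Delta(t)=b-\mu(1-t)$, optimality of $\chi$ says that, for almost every $t>t_*$,
\begin{equation}\label{rule}
\chi(t)\ \begin{cases}=1&\text{if }|\Delta(t)|<1/2\\ \in[1,e^{\pm i\alpha}]&\text{if }\Delta(t)=\pm1/2\\ =e^{\pm i\alpha\max(1,|\Delta(t)|)}&\text{if }\pm\Delta(t)>1/2,\end{cases}
\end{equation}
where $[\,\cdot\,,\cdot\,]$ denotes a chord.

\vskip.1cm
{\it Step 2.} We take a limit. By \eqref{rule}, $m$ is uniformly bounded, so the functions $M$ are uniformly Lipschitz on $[1/2,1]$. Since $|\Delta(0)|\le0.42$, there is a fixed interval $(0,t_0)$ on which $|\Delta|<1/2$, and hence $m=0$, for all small $\alpha$. Along a subsequence, $b$ converges, $m$ converges weakly, and $M$ and $\Delta$ converge uniformly.

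Through Step 4, let these letters denote the limits. Then $b=\max(1,M(1))$, $\Delta(t)=b-M(1-t)$ and $0\le\Delta(0)<1/2$. Almost everywhere, $m=0$ where $|\Delta|<1/2$, $\pm m\in[0,1]$ where $\Delta=\pm1/2$, and $m=\pm\max(1,|\Delta|)$ where $\pm\Delta>1/2$. By \eqref{signs}, \eqref{energy} and weak lower semicontinuity, $\min(M_+,M_-)\le3\delta_0/2<1/2$.

\vskip.1cm
{\it Step 3.} We show that $m$ has a single threshold. If $\Delta(t)\le-1/2$ for some $t$, then $M(1-t)\ge b+\frac12\ge M(1)+\frac12$. This forces $M_+\ge1/2$ and $M_-\ge1/2$, which is impossible. So $m\ge0$, and $\Delta$ is nondecreasing, with $\Delta(1)=b\ge1$.

Let $[t',t'']=\{\Delta=1/2\}$, and suppose $t'<t''$. Then $M=b-\frac12>0$ on $[1-t'',1-t']$. As $M=0$ on $[0,t']$, we have $1-t''>t'$. As $M$ is strictly increasing on $[t'',1]$, we have $1-t'\le t''$. These are incompatible, so $t'=t''$. Call this point $\tau$.

\vskip.1cm
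{\it Step 4.} We identify the limit. In this step only, rescale lengths by $u=1/\tau$. Then $m=0$ on $(0,1)$ and $m=\max(1,\Delta)$ on $(1,u)$, where $\Delta(t)=b-M(u-t)$ and $\Delta(1)=1/2$. Since $M(u-1)>0$, we have $u>2$.

Suppose that $b>1$. Then $M(u)=b$, and Fubini's theorem gives $\int_0^u\Delta\,dt=\int_0^um\,dt$. In other words,
\begin{equation}\label{areas}
\int_0^1\Delta\,dt=\int_1^u(1-\Delta)^+\,dt.
\end{equation}
For $t\le1$ we have $m(u-t)=b$, and so $\Delta(t)=b\log(u/(u-t))$. Put $x=1/(2b)\in(0,1/2)$. The equation $\Delta(1)=1/2$ gives
$$u-1=\frac1{e^x-1}\le\frac1x-\frac12+\frac x{12}.$$
Hence the left side of \eqref{areas} equals $b-(u-1)/2\ge\frac14(1-x/6)$.

Now let $1<t<2$ with $\Delta(t)<1$. Then $M(t)=\log t$, and $u-t>1$ because $\Delta(t)<b$. So $m(u-t)\ge\Delta(u-t)=b-\log t$. Let $k(t)=t-2\log t-13/24$, which is positive and decreasing on $[1,2]$. Using $2b-u\ge-13/24$ and $u-t\le1/x$, we find for almost every such $t$ that
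$$2\Delta'(t)=\frac{2m(u-t)}{u-t}\ge1+\frac{2b-u+t-2\log t}{u-t}\ge1+xk(t).$$
The mean of $k$ over $[1,t]$ is at least its mean over $[1,2]$, which is $0.1857\ldots>2/11$. Thus $\Delta(t)\ge\frac12+\frac12(1+2x/11)(t-1)$ until $\Delta$ reaches $1$, and this happens before $t=2$. The right side of \eqref{areas} is therefore at most $\frac14(1+2x/11)^{-1}$. But
$$(1+2x/11)(1-x/6)=1+x(1-2x)/66>1,$$
which contradicts \eqref{areas}.

Hence $b=1$. Then $\Delta\le1$, so $m=1$ on $(1,u)$, and $\Delta(1)=1/2$ gives $u=1+\sqrt e$. In the original scale,
$$\tau=\frac1{1+\sqrt e}=0.377\ldots,\qquad\Delta(t)=1-\log^+\frac{1-t}\tau,\qquad M(1)=\log(1+\sqrt e)<1.$$

\vskip.1cm
{\it Step 5.} We return to the extremal pairs, with $\alpha$ small. Then $\mu(1)<1$, so $b=1$ and $\zeta=\omega$ exactly. By uniform convergence, $0<\Delta<1/2$ on $(0,0.35]$, and $0<\Delta<1$ on $(0,0.6]$. By \eqref{rule}, $\chi=1$ on the first interval and $\chi\in[1,\omega]$ on the second.

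If $t>0.6$, at most one factor in the product defining $\sigma(1-t)$ differs from $1$, and that factor lies in $[1,\omega]$. So $\sigma(1-t)\in[1,\omega]$ and $0\le\Delta(t)\le1$. By \eqref{rule}, $\chi(t)\in[1,\omega]$ here as well.

Thus $\chi=1+(\omega-1)p$ almost everywhere on $(0,1)$, where $0\le p\le1$ and $p=0$ on $(0,0.35]$. Mark each piece $P_j$ independently with probability $p(P_j)$. The number $N$ of marked pieces is at most $2$, and $\sigma(1)=\E\,\omega^N$. Therefore
$$1-\re(\bar\omega\sigma(1))=(1-\cos\alpha)\,\mathbb P(N\ne1)=(1-\cos\alpha)\,\frac{1+\E(-1)^N}2.$$
Finally, $\E(-1)^N=\sigma_{1-2p}(1)\ge\delta_1$ by \eqref{HM}. This contradicts \eqref{violate}. \qed

\subsection{Proof of Theorem \ref{roots}: Roots of unity}

Let $\alpha=2\pi/k$, so that $S_k\subset S^\theta$, and put $\epsilon_k=\alpha^2(\log k)/24$. Let $d(y)=1-\cos{\rm dist}(y,\alpha\mathbb Z)$. This is the minimum of $1-\re(ze^{-iy})$ over the convex hull of $S_k$. It has period $\alpha$ and mean $\alpha^2/24+O(\alpha^4)$. Hence
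\begin{equation}\label{saw}
\int_0^Ld(y)\,\lambda(dy)=\frac{\alpha^2}{24}\log\frac L\alpha+O(\alpha^2)\quad\text{for }\alpha\le L\le3\pi.
\end{equation}

\vskip.1cm
{\it Step 1.} For $0<a\le3\pi$, let $\chi_a(t)$ be a point of $S_k$ nearest to $e^{iat}$, and let $\psi=\im(\chi_ae^{-iat})$. By \eqref{saw}, $D(a)\le(1+o(1))\epsilon_k$. Since $|\psi|\le\min(\alpha,3\pi t)$, we have $\langle K\psi,\psi\rangle=O(\alpha^2)$ and $\int\psi\,d\lambda=o(1)$. By \eqref{twist} and Lemma \ref{expansion}, uniformly in $a$,
$$\sigma_{\chi_a}(1)=e^{ia}+o(1),\qquad|\sigma_{\chi_a}(1)|\ge1-(1+o(1))\epsilon_k.$$
The curve $a\mapsto\sigma_{\chi_a}(1)$ is continuous, so it meets every ray from $0$. As $\Gamma(S_k)$ is starlike, it contains the disc about $0$ of radius $1-(1+o(1))\epsilon_k$.

\vskip.1cm
{\it Step 2.} We claim that, for $z\in H^\theta$ and real $y$,
$$|\im z|\le2|y|+C\alpha^{-1}\big(1-\re(ze^{-iy})\big).$$
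By convexity, we may take $z=e^{ix}\in S^\theta$ with $|x|\le\pi$. The claim is clear if $|x|\le2|y|$. Otherwise $|x|\ge\alpha$ and $|x|/2\le|x-y|\le3\pi/2$, so that $1-\cos(x-y)\ge\alpha|x|/C$.

Put $z=\chi(t)$ and $y=at$, and integrate. Since $|\chi e^{-iat}-\chi|\le|a|t$, equations \eqref{twist} and \eqref{phase} show, when $D(a)$ is small, that the principal argument satisfies
\begin{equation}\label{argbound}
|\arg\sigma(1)|=O\big(|a|+D(a)/\alpha\big).
\end{equation}

\vskip.1cm
{\it Step 3.} Let $\sigma(1)\in\Gamma(S_k)$ satisfy $1-|\sigma(1)|\le\epsilon_k$ and $|\arg\sigma(1)|\ge1/\log k$. Part (1) of Theorem \ref{rigid} gives $D_*=O(\epsilon_k)$. By \eqref{argbound}, a minimizer satisfies $|a|\ge c/\log k$. Part (2), with $\epsilon=1/\log k$, and \eqref{saw} then give
$$1-|\sigma(1)|\ge\int_0^{c/\log^2k}d(y)\,\lambda(dy)-o(\epsilon_k)=(1-o(1))\epsilon_k.$$
So, outside a sector of angle $2/\log k$, the spectrum lies in the disc of radius $1-(1-o(1))\epsilon_k$. Together with Step 1, the missing area is
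$$(2\pi+o(1))\epsilon_k=\Big(\frac{\pi^3}3+o(1)\Big)\frac{\log k}{k^2}.$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Billingsley} P. Billingsley, On the distribution of large prime divisors. {\it Period. Math. Hungar.} {\bf 2} (1972).

\bibitem{DLS} Z. Dietz, W. Lippitt and S. Sethuraman, Stick-breaking processes, clumping, and Markov chain occupation laws. arXiv preprint, January 2019.

\bibitem{DG} P. Donnelly and G. Grimmett, On the asymptotic distribution of large prime factors. {\it J. London Math. Soc.} (2) {\bf 47} (1993).

\bibitem{GS} A. Granville and K. Soundararajan, The spectrum of multiplicative functions. {\it Ann. of Math.} (2) {\bf 153} (2001), 407--470. Statements are numbered as in arXiv:math/9909190.

\bibitem{GS2} A. Granville and K. Soundararajan, Decay of mean values of multiplicative functions. {\it Canad. J. Math.} {\bf 55} (2003).

\bibitem{Halasz} G. Hal\'asz, \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen. {\it Acta Math. Acad. Sci. Hungar.} {\bf 19} (1968).

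\bibitem{Hall} R. R. Hall, A sharp inequality of Hal\'asz type for the mean value of a multiplicative arithmetic function. {\it Mathematika} {\bf 42} (1995).

\bibitem{Hildebrand} A. Hildebrand, An asymptotic formula for the variance of an additive function. {\it Math. Z.} {\bf 183} (1983).

\bibitem{Hoeffding} W. Hoeffding, A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.} {\bf 19} (1948).

\bibitem{Pitman} J. Pitman, {\it Combinatorial Stochastic Processes.} Lecture Notes in Math. {\bf 1875}, Springer, 2006.

\bibitem{Ruzsa} I. Z. Ruzsa, On the variance of additive functions. In {\it Studies in Pure Mathematics}, Birkh\"auser, 1983.

\bibitem{Wirsing} E. Wirsing, Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II. {\it Acta Math. Acad. Sci. Hungar.} {\bf 18} (1967).

\end{thebibliography}

\end{document}
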